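# Quantum Search with Two- and Three-Qubit Diffusion Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local diffusion operators on two or three qubits make quantum search easier to run on noisy intermediate-scale quantum (NISQ) processors. However, the known algorithms that use only such operators lose the quadratic speedup as the database size $N$ grows. We determine the optimal scaling for every fixed width of at least two qubits. With the oracle and three-qubit diffusion operators alone, $\Theta(\sqrt N)$ queries find the target. This scaling was previously known for diffusion operators of width $\log_2\log_2N$. With two-qubit diffusion operators alone, the optimum is $\Theta(\sqrt{N\log N})$, whereas earlier bounds exceed $\sqrt N$ by a power of $N$. The lower bound holds on every bipartite coupling graph. Our circuits need no ancillary qubits, and in the two-qubit case every gate outside the oracle is a Clifford gate.

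## I. Introduction

Errors restrict NISQ processors to short circuits of few-qubit gates [1]. It is therefore important to know which quantum speedups survive when only the simplest operations are available. Grover's algorithm is a natural test case. It finds a target among $N=2^n$ items with $\mathcal O(\sqrt N)$ queries [2], which is optimal [3]. But each query is followed by a diffusion operator on all $n$ qubits.

Grover observed that most of these operators can be replaced by local ones [4]. This idea has reduced both the gate count [5–7] and the depth [8,9]. In particular, Briański *et al.* reached $\mathcal O(\sqrt N)$ queries together with $\mathcal O(\sqrt N)$ other gates [6]. These optimized algorithms still use reflections whose width grows with $n$. Another approach replaces the diffusion operator by non-Clifford single-qubit rotations on all $n$ qubits [10,11].

Zhang, Yu, and Korepin benchmarked two- and three-qubit diffusion operators for five-qubit search on four processors [12]. Their circuit R3G2M2 guesses three bits and applies one two-qubit diffusion operator. It had the lowest expected depth, and it alone beat classical search on all four devices. On $n$ qubits, however, this strategy succeeds with probability $4/N$. This raises the question of whether such small operators can sustain a quadratic speedup.

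The closest results are the following. Two-qubit diffusion operators find the target exactly with $\mathcal O(N^{\log_43})$ queries, where $\log_43\approx0.792$ [6,13]. Burke and McGoldrick later gave a recursion with diffusion operators on disjoint blocks of $m$ qubits [14]. Their query bound exceeds $\sqrt N$ by the factor $(1-2^{-m})^{-n/2m}$. This factor is bounded for $m\ge\log_2 n$, but it is about $N^{0.104}$ for $m=2$ and $N^{0.032}$ for $m=3$.

We settle the question in three steps. First, we show that two-qubit diffusion operators suffice for search with $\mathcal O(\sqrt{N\log N})$ queries. Second, we show that any fixed width $m\ge3$ suffices for $\mathcal O(\sqrt N)$ queries. Third, we prove that the logarithm is necessary in the two-qubit case. The results are analytical and concern the scaling with $N$. We report no experiments or simulations, and we claim no improvement of the five-qubit hardware data in [12].

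Section II defines the circuits and introduces our recursion. Section III states and proves the bounds, and Sec. IV concludes. Two technical lemmas are proved in Appendices A and B.

## II. Quantum search algorithms

We fix the notation in Sec. II A and review a known construction in Sec. II B. The new recursion is given in Sec. II C.

### A. Local diffusion operators

There is a unique target $t\in\{0,1\}^n$, marked by the oracle
$$O=1-2|t\rangle\langle t|.$$
Let $|s_k\rangle$ be the uniform superposition on $k$ qubits. Fix a width $m\ge2$ and choose $M=\lfloor n/m\rfloor$ disjoint blocks of $m$ qubits. The local diffusion operator $D^{(l)}$ acts on block $l$ as
$$D_m=2|s_m\rangle\langle s_m|-1.$$
This differs from the convention of [12] by a global sign.

A *width-$m$ circuit* is a sequence of the operators $O,D^{(1)},\dots,D^{(M)}$, chosen independently of $t$. It is applied to $|s_n\rangle$, and all qubits are then measured. Our constructions assume $n=mM$. Leftover qubits are treated in Sec. III E.

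All these operators are real. We often omit ket symbols, and we write
$$x\wedge y=|x\rangle\langle y|-|y\rangle\langle x|.$$
For orthogonal $x,y$, its operator norm is $\|x\|\,\|y\|$. For orthonormal $x,y$, the operator $e^{\varphi\,x\wedge y}$ rotates $y$ toward $x$ by the angle $\varphi$.

Split the target into blocks as $t=t_1\cdots t_M$, and set $\sin\theta=2^{-m/2}$. Let $V_l$ be the subspace in which blocks $l+1,\dots,M$ hold their target values. Let $J:V_l\to V_{l+1}$ be the isometry that replaces $|t_{l+1}\rangle$ by $|s_m\rangle$. For $D=D^{(l+1)}$ and $x\in V_l$, we have
$$x+Dx=2\sin\theta\,Jx,\qquad \langle t|D|t\rangle=-\cos2\theta. \tag{1}$$
Note that $x\perp t$ implies $Jx\perp t$. Finally, define $y_l=J^lt$, so that $y_0=t$ and $y_M=s_n$.

### B. Oracle expansion

The construction in this subsection is due to [6,13]. Let $m=2$, so that $2\sin\theta=1$. Define $R_l=1-2|y_l\rangle\langle y_l|$, with $R_0=O$. For $D=D^{(l+1)}$, Eq. (1) gives $R_lDy_l=Dy_l+y_l=y_{l+1}$. Hence
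$$R_{l+1}=R_lDR_lDR_l, \tag{2}$$
and $R_l$ costs $3^l$ queries. Since $DR_ly_{l+1}=y_l$, the target can be found with certainty using $(3^M-1)/2$ queries.

Each additional pair of qubits triples the cost. A quadratic speedup allows the cost only to double.

### C. Commutator search algorithm

We build a small rotation between $t$ and a state close to $s_n$, adding one block at a time. We then repeat this rotation.

Say that a circuit $U$ has *level $l$* and *generator $Z$* if $U=e^Z$, where $Z$ is real, antisymmetric, and zero on $V_l^\perp$. Decompose
$$Z=t\wedge\alpha+B,\qquad \alpha=-Zt. \tag{3}$$
Then $\alpha\perp t$, and $B$ is the compression of $Z$ to $t^\perp$. Both depend linearly on $Z$ and have norm at most $\|Z\|$. The vector $\alpha$ describes the useful rotation, and $B$ is an error term.

Given $U$ of level $l$, take $D=D^{(l+1)}$ and a positive odd integer $p$. One *commutator step* is
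$$U^+=KU^{-1}K^{-1}U,\qquad K=(OD)^p. \tag{4}$$
Write $2p\theta\equiv\pi+\eta\pmod{2\pi}$. For $m=2$ we always take $p=3$, which gives $\eta=0$.

**Lemma 1.** *Let $a=\|\alpha\|$ and $b=\|B\|$, and assume $z=a+b\le1/20$. Then $U^+$ has level $l+1$, with a generator satisfying*
$$\|B^+\|\le b\sin2\theta+|\eta|a+2z^2, \tag{5}$$
$$\|\alpha^+-2\sin\theta\,J\alpha\|\le\tfrac12\eta^2a+2z^2. \tag{6}$$
*If $\eta=0$, then also*
$$\|\alpha^+-2\sin\theta\,J\alpha\|\le ab+10z^3. \tag{7}$$

The proof is in Appendix A. The mechanism is that $K$ acts as $D$ on $\alpha$, while its queries return the target to $-t$ when $\eta=0$. To first order, the two copies of $U$ then add up to $t\wedge(\alpha+D\alpha)$.

The recursion of [14] can also be run with two calls per level. It multiplies a small angle by $\sin2\theta=2\sin\theta\cos\theta$, so it loses $\cos\theta$ on every block. The queries inside $K$ remove this loss from $\alpha$ but leave it on the error $B$. Repeated conjugation of this kind resembles concatenated dynamical decoupling [15].

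The recursion will start at a fixed level $j$. Define
$$\sin\vartheta=\sin^j\theta,\qquad \sigma_j=\frac{y_j-\sin\vartheta\;t}{\cos\vartheta},\qquad \sigma_l=J^{l-j}\sigma_j.$$
Each $\sigma_l$ is a unit vector orthogonal to $t$, and $\langle\sigma_M|s_n\rangle=\langle\sigma_j|y_j\rangle=\cos\vartheta$. Suppose that we reach a circuit $U=e^Z$ with
$$\|Z-\varphi\,t\wedge\sigma_M\|\le\Delta\varphi,\qquad\varphi>0. \tag{8}$$
Repeat it $r=\lfloor\pi/(2\varphi)\rfloor$ times. Antisymmetric matrices obey $\|e^X-e^Y\|\le\|X-Y\|$. Comparing $U^r$ with the rotation by $\pi/2$ therefore gives
$$\langle t|U^r|s_n\rangle\ge\cos\vartheta-\frac\pi2\Delta-\varphi. \tag{9}$$

## III. Optimal performance of local diffusion operators

We state the results in Sec. III A. The circuits are constructed in Secs. III B and III C, and the lower bound is proved in Sec. III D. Section III E combines them.

### A. Metrics and results

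Following [8,12], we consider the success probability and the expected depth, which is the depth divided by the success probability. Let $P_m(n,Q)$ be the largest success probability, averaged over $t$, of a width-$m$ circuit with at most $Q$ queries.

**Theorem 1.** *Fix $m\geq 2$. For all $n\ge m$ and $Q\ge1$,*
$$P_2(n,Q)=\Theta\!\left(\min\left\{1,\frac{Q^2}{N\log_2(Q+1)}\right\}\right),$$
$$P_m(n,Q)=\Theta\!\left(\min\left\{1,\frac{Q^2}{N}\right\}\right)\quad\text{for }m\ge3.$$
*The constants depend only on $m$. When $m$ divides $n$, there are width-$m$ circuits with the following guarantees for every target.*

*(a) For $m=2$ and any fixed $\epsilon>0$, the success probability is at least $1-\epsilon$, using $\mathcal O(\sqrt{N\log N})$ queries.*

*(b) For $m\ge3$, the success probability is at least $3/4$, using $\mathcal O(\sqrt N)$ queries.*

*In both cases, at most one diffusion operator stands between successive queries.*

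The limitation for $m=2$ holds in a larger model. Allow an ancillary register with any initial state independent of $t$. Call any unitary
$$(1-|t\rangle\langle t|)\otimes1+|t\rangle\langle t|\otimes W \tag{10}$$
a query, where $W$ may change between queries. This includes the bit-flip oracle, controlled oracles, and oracles with adjustable phases.

**Theorem 2.** *Consider a circuit whose search register starts in $|s_n\rangle$. Suppose that it consists of $Q$ queries of the form (10), arbitrary unitaries on the ancillas, and operators $D_2$ on the edges of a fixed bipartite graph of search qubits. Allow any final measurement. Then, for every integer $k\ge1$, its average success probability $P$ satisfies*
$$\sqrt P\le\frac1{\sqrt N}+\frac{8(Q+2^k)}{\sqrt{kN}}. \tag{11}$$
*In particular, $P\le625\,Q^2/[N\log_2(Q+1)]$ for $Q\ge1$.*

Lines, square grids, heavy-hexagon lattices, and the tree layout used in [12] are all bipartite.

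### B. Two-qubit circuits

Here we prove Theorem 1(a). For $m=2$, a commutator step preserves the useful angle $\varphi$ to first order. Over $g$ steps, the third-order terms contribute a relative error $\mathcal O(g\varphi^2)$. We therefore lower $\varphi$ in stages to order $1/\sqrt M$. The next lemma describes one stage.

**Lemma 2.** *Let $m=2$, $\|Z\|\le\zeta\le10^{-3}$, and $g\zeta^2\le10^{-3}$. After $g\geq1$ commutator steps, the circuit $U_g=e^{Z_g}$ satisfies*
$$\|Z_g-t\wedge J^g\alpha\|\le\mathcal E:=\zeta\left(0.9^g+180\zeta+960g\zeta^2\right). \tag{12}$$
*Let $D$ act on the last block added. Then*
$$U'=(OD)\,U_g\,(OD)^{-1} \tag{13}$$
*has the same level as $U_g$, and a generator with $\|Z'\|=\|Z_g\|$ and $\|\alpha'-\frac12J^g\alpha\|\le\mathcal E$.*

*Proof.* We show by induction on $i\le g$ that
$$b_i\le0.9^i\zeta+160\zeta^2,\qquad \|\alpha_i-J^i\alpha\|\le\sum_{u=0}^{i-1}\left(2\cdot0.9^u\zeta^2+960\zeta^3\right).$$
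Both bounds hold for $i=0$. The sum is at most $20\zeta^2+960g\zeta^3\le\zeta$. So the bounds imply $a_i,b_i\le2\zeta$, and Lemma 1 applies. Equation (5) gives
$$b_{i+1}\le\tfrac{\sqrt3}2b_i+4a_i^2+4b_i^2\le0.9\,b_i+16\zeta^2.$$
The new error in Eq. (7) is at most
$$2\zeta\left(0.9^i\zeta+160\zeta^2\right)+10(4\zeta)^3=2\cdot0.9^i\zeta^2+960\zeta^3.$$
This closes the induction. Adding the two bounds at $i=g$ gives Eq. (12).

The vector $w=J^g\alpha$ is orthogonal to $t$, and its last added block is $|s_2\rangle$. Hence $O$ and $D$ both fix $w$. Conjugation by $OD$ takes $t\wedge w$ to $(ODt)\wedge w$, whose vector in the decomposition (3) is $\langle t|OD|t\rangle\,w=w/2$. Conjugation also preserves the level and all norms. ∎

Thus two extra queries halve the angle. We now fix the schedule.

*Starting circuit.* Choose a constant $j$ such that
$$\Delta:=6\cdot10^6\,2^{-j}\le\tfrac12.$$
The reflections $R_j$ and $O$ give the exact level-$j$ rotation
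$$(R_jO)^2=e^{4\vartheta\,t\wedge\sigma_j},\qquad\sin\vartheta=2^{-j}.$$
Set $h_i=2^{-j-i}$ and $\varphi_i=4\vartheta\,2^{-i}$. Then $4h_i\le\varphi_i\le5h_i$.

*Stages.* Let $I$ be the least nonnegative integer with $2^j4^I\ge M$. For $i=0,\dots,I-1$, stage $i$ consists of $g_i=1/h_i$ commutator steps, followed by the conjugation (13). Stage $I$ consists of the remaining
$$g_I=M-j-\sum_{i<I}g_i$$
commutator steps, with no conjugation.

For $M>2^j$, minimality of $I$ gives $1/h_I<2\sqrt{2^jM}$. Hence $\sum_{i\le I}1/h_i<4\sqrt{2^jM}$. So $g_I\ge1/h_I$ once $M$ exceeds a constant depending on $j$. For smaller $M$, we use the exact algorithm of Sec. II B.

*Errors.* Put
$$\varepsilon_i=3\left(0.9^{g_i}+540\varphi_i+8640g_i\varphi_i^2\right).$$
Then Lemma 2 with $\zeta=3\varphi_i$ has $\mathcal E=\varepsilon_i\varphi_i$. We have $g_ih_i^2=h_i$ for $i<I$, and $g_Ih_I^2\le Mh_I^2\le2^{-j}$. The numerical conditions of Lemma 2 therefore hold at every stage. Using $0.9^g\le4/g$, we also get
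$$\varepsilon_i\le10^6h_i\quad(i<I),\qquad\varepsilon_I\le10^6\,2^{-j},\qquad 2\sum_{i\le I}\varepsilon_i\le\Delta.$$

Let $\delta_i=2\sum_{u<i}\varepsilon_u$. We claim that at the start of stage $i$, at the current level $l$,
$$\|Z\|\le3\varphi_i,\qquad\|\alpha-\varphi_i\sigma_l\|\le\delta_i\varphi_i. \tag{14}$$
This is true for $i=0$. Given Eq. (14), the commutator steps of stage $i$ produce a generator within $(\delta_i+\varepsilon_i)\varphi_i$ of $\varphi_i\,t\wedge\sigma_{l+g_i}$. Its norm is at most $\frac32\varphi_i=3\varphi_{i+1}$. After the conjugation, the error in $\alpha$ is at most
$$(\tfrac12\delta_i+\varepsilon_i)\varphi_i=\delta_{i+1}\varphi_{i+1}.$$
This proves Eq. (14) for every stage.

At the end of stage $I$, Eq. (8) holds with $\varphi=\varphi_I$. By Eq. (9), the target amplitude is $1-\mathcal O(2^{-j})$, uniformly in $M$. A sufficiently large constant $j$ gives success probability at least $1-\epsilon$.

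*Cost.* Adding one block changes a query count $q$ to at most $2q+8$, including a possible conjugation. The level-$M$ circuit thus uses at most $2^{M-j}(2\cdot3^j+10)$ queries. It is repeated $r\le\pi/(8h_I)=\mathcal O(\sqrt M)$ times. The total is
$$\mathcal O(2^M\sqrt M)=\mathcal O(\sqrt{N\log N}).$$

As written, the starting circuit begins and ends with $O$ and has no adjacent diffusion operators. Equations (4) and (13) preserve these properties. This completes the proof of (a).

### C. Three-qubit and wider circuits

Here we prove Theorem 1(b). For $m\ge3$ we have $\rho=2\sin\theta\le1/\sqrt2$. The angle now decreases by itself, so no stages are needed. The new difficulty is that $\eta$ cannot be made exactly zero. The following lemma, proved in Appendix B, makes it small enough.

**Lemma 3.** *Let $m\ge3$, and let $h\ge2$ be an integer. There is a positive integer $q\le h$ such that the distance from $4q\theta$ to $2\pi\mathbb Z$ lies in $(0,2\pi/h]$. There is also a positive odd $p\le14h\,2^{mh}$ with $|\eta|\le2\pi/h$.*

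Fix a large constant $h$, and start at level $j=1$. With $q$ from Lemma 3, either $(OD^{(1)})^{2q}$ or its inverse equals
$$e^{\varphi_1\,t\wedge\sigma_1},\qquad0<\varphi_1\le2\pi/h.$$
Pad this circuit with $O^2=1$, so that it begins and ends with $O$. As before, no two diffusion operators will be adjacent.

For the step from level $l$ to $l+1$, apply Lemma 3 with $h+\lfloor l/(2m)\rfloor$ in place of $h$. This gives $p_l$ and $\eta_l$ with
$$p_l\le14(h+l)\,2^{mh+l/2},\qquad|\eta_l|\le\frac{2\pi}h,\qquad\sum_l\eta_l^2\le\frac{8\pi^2m}{h-1}. \tag{15}$$

Define
$$\varphi_l=\rho^{l-1}\varphi_1,\qquad e_l=\frac{\|\alpha_l-\varphi_l\sigma_l\|}{\varphi_l},\qquad\beta_l=\frac{\|B_l\|}{\varphi_l}.$$
Initially $e_1=\beta_1=0$. As long as $e_l,\beta_l\le1$, we have $a\le2\varphi_l$ and $z\le3\varphi_l$, which is at most $1/20$ for large $h$. Equations (5) and (6) then give
$$e_{l+1}\le e_l+\frac{\eta_l^2+18\varphi_l}\rho,\qquad\beta_{l+1}\le\beta_l\cos\theta+\frac{2|\eta_l|+18\varphi_l}\rho.$$
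Summing with Eq. (15), we find
$$e_{l+1}\le\frac1\rho\left[\frac{8\pi^2m}{h-1}+\frac{36\pi}{h(1-\rho)}\right],\qquad\beta_{l+1}\le\frac{40\pi}{h\rho(1-\cos\theta)}.$$
Both bounds are $\mathcal O(1/h)$, uniformly in $l$. For large $h$, they therefore hold at every level by induction.

So Eq. (8) holds with $\varphi=\varphi_M$ and $\Delta=\mathcal O(1/h)$. Equation (9) gives a target amplitude of at least $\cos\theta-\mathcal O(1/h)$. Since $\cos^2\theta\ge7/8$, a constant $h$ gives success probability at least $3/4$.

The query counts satisfy $Q_{l+1}=2Q_l+2p_l$. By Eq. (15), the series $\sum_lp_l2^{-l}$ converges, so $Q_M=\mathcal O(2^M)$. There are $r=\mathcal O(\rho^{-M})$ repetitions. The total is
$$\mathcal O\big((2/\rho)^M\big)=\mathcal O(2^{mM/2})=\mathcal O(\sqrt N),$$
which proves (b).

### D. Lower bound for two-qubit circuits

Here we prove Theorem 2. Let $\mathcal G$ be the group generated by the operators $D_2$ on the edges of the bipartite graph. We first show that a short combination of the states $g|t\rangle$, with $g\in\mathcal G$, cannot be well aligned with $|s_n\rangle$.

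**Lemma 4.** *Let $Y=\sum_{i=1}^Lg_i|t\rangle\otimes z_i$, where $g_i\in\mathcal G$ and the $z_i$ are arbitrary ancillary vectors. Then*
$$\|(\langle s_n|\otimes1)Y\|\le\frac L{\sqrt N}\|Y\|.$$

*Proof.* Work in the Hadamard basis, labeled by $x\in\{0,1\}^n$. The label $x=0$ is $|s_n\rangle$. The operator $D_2$ on an edge $(\mu,\nu)$ is diagonal, with entries $(-1)^{x_\mu+x_\nu+x_\mu x_\nu}$. The amplitudes of $|t\rangle$ are $(-1)^{t\cdot x}/\sqrt N$.

Write $x=(u,w)$ according to the two sides of the graph. The component of $Y$ at $x$ is $f(u,w)/\sqrt N$, where
$$f(u,w)=\sum_{i=1}^L(-1)^{u^{\mathsf T}\Lambda_iw+\lambda_i\cdot u+\lambda_i'\cdot w}\,z_i$$
for some binary matrices $\Lambda_i$ and vectors $\lambda_i,\lambda_i'$.

Suppose that a vector-valued function $F$ on a Boolean cube has at most $L$ nonzero Fourier coefficients. Cauchy–Schwarz and Parseval's identity give $\|F(0)\|^2\le L\,\mathbb E\|F\|^2$. This applies to $u\mapsto f(u,0)$. It also applies to $w\mapsto f(u,w)$ for each fixed $u$. Therefore
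$$\|f(0,0)\|^2\le L\,\mathbb E_u\|f(u,0)\|^2\le L^2\,\mathbb E_{u,w}\|f(u,w)\|^2=L^2\|Y\|^2.$$
Since $(\langle s_n|\otimes1)Y=f(0,0)/\sqrt N$, the lemma follows. ∎

We apply Lemma 4 on every dyadic time scale and add the contributions. This way of gaining a logarithm is inspired by Roth's method in discrepancy theory [16].

*Proof of Theorem 2.* We may assume that the ancillas start in a pure state. Fix $t$, and let $X_0$ be the initial state. Let $X_i$ be the state after query $i$, multiplied by the inverse of the product of all earlier non-query gates. Each $X_i$ is a unit vector, and Eq. (10) gives
$$X_i-X_{i-1}=g_i|t\rangle\otimes z_i,\qquad g_i\in\mathcal G. \tag{16}$$
Let $c=\min_{0\le i\le Q}\operatorname{Re}\langle X_0|X_i\rangle$, attained at $i=Q'$. Define $Y_i=X_i$ for $0\le i\le Q'$. Extend this sequence to all integers, keeping it constant before $0$ and after $Q'$.

For $\ell\ge0$, define
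$$A_\ell(i)=2^{-\ell}\sum_{u=0}^{2^\ell-1}Y_{i+u},\qquad d_\ell(i)=A_\ell(i+2^\ell)-A_\ell(i),$$
$$E_\ell=\sum_{i\in\mathbb Z}\left(1-\|A_\ell(i)\|^2\right).$$
Put $S=Q+2^k$. For any window length up to $2^k$, the sequence is nonconstant on at most $S$ windows. Hence $E_k$ has at most $S$ nonzero terms, and so does each sequence $d_\ell$ with $\ell<k$.

We have $E_0=0$ and $A_{\ell+1}(i)=\frac12[A_\ell(i)+A_\ell(i+2^\ell)]$. The parallelogram identity gives
$$E_k=\frac14\sum_{\ell=0}^{k-1}\sum_i\|d_\ell(i)\|^2. \tag{17}$$

Each $d_\ell(i)$ is a linear combination of fewer than $2^{\ell+1}$ increments of the form (16). By Lemma 4,
$$|\langle X_0|d_\ell(i)\rangle|\le\frac{2^{\ell+1}}{\sqrt N}\|d_\ell(i)\|.$$
Telescoping gives $\sum_id_\ell(i)=2^\ell(X_{Q'}-X_0)$. Take the inner product with $X_0$ and apply Cauchy–Schwarz. For every $\ell<k$, we obtain
$$(1-c)^2\le\frac{4S}N\sum_i\|d_\ell(i)\|^2.$$
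With $\tau=4S/\sqrt{kN}$, Eq. (17) now yields
$$S(1-c)^2\le\tau^2E_k. \tag{18}$$

If $\tau\ge1$, Eq. (11) is trivial. Otherwise, $E_k\le S$ and Eq. (18) imply $c>0$. Then $\|A_k(i)\|\ge\operatorname{Re}\langle X_0|A_k(i)\rangle\ge c$, so
$$E_k\le S(1-c^2)\le2S(1-c).$$
Equation (18) gives $1-c\le2\tau^2$. Hence $\|X_Q-X_0\|\le2\tau$ for every target.

Absorb all non-query gates into the final measurement, and denote its elements by $\Gamma_t$. The state $X_0$ is independent of $t$, and $\sum_t\Gamma_t\le1$. The triangle inequality gives
$$\sqrt P\le\left(\frac1N\sum_t\langle X_0|\Gamma_t|X_0\rangle\right)^{1/2}+2\tau\le\frac1{\sqrt N}+2\tau.$$
This is Eq. (11). For the last claim, take $k=\lceil\log_2(Q+1)\rceil$, so that $S\le3Q$, and use $\log_2(Q+1)\le Q^2$. ∎

### E. Success probability and expected depth

We now complete the proof of Theorem 1. The upper bound on $P_2$ follows from Theorem 2. For $m\ge3$, Zalka's optimality theorem [3] implies that every $Q$-query search has average success probability at most $(2Q+1)^2/N$.

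For the lower bounds, run the circuit from (a) or (b) on the first $M'\le M$ blocks, and leave the other qubits idle. The idle qubits agree with the target with probability $2^{mM'}/N$. On that subspace, $O$ is the oracle of the smaller problem. The success probability is therefore at least $\frac34\,2^{mM'}/N$.

The cost is at most $C2^{M'}\sqrt{M'}$ for $m=2$, and $C2^{mM'/2}$ for $m\ge3$, where $C\ge1$ depends only on $m$. Take the largest $M'\le M$ for which this bound is at most $Q$. If no positive $M'$ qualifies, use the empty circuit, with $M'=0$. There are three cases.

- If $M'=M$, the success probability is at least $\frac34\,2^{1-m}$.
- If $M'<M$ and $m=2$, then $M'\le\log_2Q$. Maximality gives $4^{M'}\ge Q^2/[4C^2(1+\log_2Q)]$.
- If $M'<M$ and $m\ge3$, maximality gives $2^{mM'}\ge Q^2/(2^mC^2)$.

This proves Theorem 1. ∎

Repeating a circuit until it succeeds takes $Q/P$ queries on average. Theorem 1 gives
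$$\min_{Q\ge1}\frac{Q}{P_m(n,Q)}=\begin{cases}\Theta(\sqrt{N\log N}),&m=2,\\ \Theta(\sqrt N),&m\ge3.\end{cases} \tag{19}$$
Indeed, for $m=2$ the ratio has order $\max\{Q,\,N\log_2(Q+1)/Q\}$. For $Q\le N^{1/4}$, this is at least $N^{3/4}$. For larger $Q$, it is at least the geometric mean of its two entries, which is $\Omega(\sqrt{N\log N})$. The choice $Q=\lceil\sqrt{N\log N}\rceil$ attains this order. For $m\ge3$, the ratio has order $\max\{Q,N/Q\}$.

Our circuits add at most the constant depth $d(D_m)$ to each query. Their expected depth is thus at most a constant times Eq. (19), multiplied by $d(O)+d(D_m)$. The blocks can consist of neighboring qubits on a line. Moreover, $D_2$ is one controlled-$Z$ gate up to Hadamard and Pauli gates. The two-qubit circuits therefore have zero $T$-count and zero $T$-depth outside the oracle.

## IV. Conclusions and Outlooks

We have determined, up to constant factors, the best success probability of search with diffusion operators on disjoint blocks of fixed width, for every number of queries. The two local operators benchmarked in [12] behave differently. Three-qubit diffusion retains the full quadratic speedup. Two-qubit diffusion loses a factor $\Theta(\sqrt{\log N})$, and overlapping pairs on a bipartite coupling graph cannot remove it. In particular, a nearly quadratic speedup requires no non-Clifford gate other than the oracle.

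The constants in our proofs are large, and we have not optimized them. Whether short commutator circuits help on present devices remains to be tested. The analysis also assumes a unique target and noiseless gates.

It remains open whether unrestricted Clifford gates allow $\mathcal O(\sqrt N)$ queries. Our lower bound uses the bipartite structure only in Lemma 4. Extending that lemma to arbitrary graphs would give an exponential lower bound on the number of quadratic phases needed to represent the AND function. Recent work on that problem gives a nearly quadratic bound [17].

## Appendix A: Proof of Lemma 1

Let $\Pi=\operatorname{span}\{t,Dt\}$. Both $O$ and $D$ preserve this plane, and $OD$ rotates it by $2\theta$. On $\Pi^\perp$ we have $O=1$, so $K=D$ there because $p$ is odd. For a suitable unit vector $t'\in\Pi$ orthogonal to $t$,
$$Kt=-\cos\eta\;t+\sin\eta\;t'.$$

Every vector in $\Pi$ has its first $l$ blocks in the target state. Hence $V_l\cap t^\perp$ is orthogonal to $\Pi$. This subspace contains $\alpha$ and supports $B$. Therefore $KU^{-1}K^{-1}=e^{\tilde Z}$, with
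$$\tilde Z=-KZK^{-1}=\cos\eta\;t\wedge D\alpha-\sin\eta\;t'\wedge D\alpha-DBD. \tag{A1}$$
The last two terms annihilate $t$. Also $\|\tilde Z\|=\|Z\|\le z$, and both matrices vanish on $V_{l+1}^\perp$.

The Baker–Campbell–Hausdorff series gives a level-$(l+1)$ generator of $U^+=e^{\tilde Z}e^Z$:
$$Z^+=Z+\tilde Z+\tfrac12[\tilde Z,Z]+F,\qquad\|F\|\le10z^3. \tag{A2}$$
To check the constant, expand $\log[1+(e^{\tilde Z}e^Z-1)]$ and bound each term by its norm. The series is dominated, degree by degree, by
$$-\ln(2-e^u)=u+u^2+u^3+\cdots,\qquad u=2z\le\tfrac1{10}.$$
The ratio $[-\ln(2-e^u)-u-u^2]/u^3$ increases with $u$ and is below $5/4$ at $u=1/10$. This gives the bound on $F$. The last two terms of Eq. (A2) thus have total norm at most $z^2+10z^3\le2z^2$.

In the decomposition (3), the matrix $Z+\tilde Z$ has vector part
$$\alpha+\cos\eta\,D\alpha=2\sin\theta\,J\alpha-(1-\cos\eta)D\alpha.$$
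This proves Eq. (6).

Its remaining part is $B-DBD-\sin\eta\;t'\wedge D\alpha$. The operator $B$ has the tensor factor $|t_{l+1}\rangle\langle t_{l+1}|$ on block $l+1$. Two rank-one projectors with overlap $-\cos2\theta$ differ by $\sin2\theta$ in norm. Hence $\|B-DBD\|=b\sin2\theta$, which proves Eq. (5).

Finally, let $\eta=0$. Then $Zt=-\alpha$ and $\tilde Zt=-D\alpha$, so
$$[\tilde Z,Z]\,t=-\tilde Z\alpha+ZD\alpha=DBD\alpha+BD\alpha.$$
The two terms proportional to $t$ have canceled. The right side has norm at most $2ab$, and Eq. (A2) gives Eq. (7). ∎

## Appendix B: Proof of Lemma 3

We have
$$2\cos2\theta=\frac{2^{m-1}-1}{2^{m-2}}.$$
For each $q\ge1$, the Chebyshev recurrence expresses $2\cos4q\theta$ as a monic integer polynomial of degree $2q$ in $2\cos2\theta$. For $m\ge3$, it is therefore an odd integer divided by $2^{2q(m-2)}$. It follows that $2-2\cos4q\theta\ge4^{-qm}$. Since $2-2\cos x\le x^2$,
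$$\operatorname{dist}(4q\theta,2\pi\mathbb Z)\ge2^{-qm}.$$

Among the $h+1$ angles $0,4\theta,\dots,4h\theta$, two lie within $2\pi/h$ of each other on the circle. Their difference gives $1\le q\le h$ with
$$2^{-mh}\le\operatorname{dist}(4q\theta,2\pi\mathbb Z)\le2\pi/h.$$
This is the first claim.

The multiples $4uq\theta$, with integers $0\le u\le2\pi\,2^{mh}$, then come within $2\pi/h$ of every point on the circle. Choose one within this distance of $\pi-2\theta$, and set $p=1+2uq$. Then $|\eta|\le2\pi/h$ and $p\le1+4\pi h\,2^{mh}\le14h\,2^{mh}$. ∎
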